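\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\sch}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Upper Deviations at all Scales for Self-Intersection Local Times of Random Walks on Groups.}
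\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the logarithmic upper tail of the centered $q$-fold self-intersection local time of a symmetric random walk on any countable group, for all deviations between the central limit scale and the maximal scale. The only assumption is a Sobolev inequality, which is also necessary when $q\le2$. Symmetry can be dropped, except possibly at one scale in the critical dimension. As an application, we find the level set which carries the excess self-intersection of the lazy walk on $\Z^4$.
\end{abstract}

{\em Running head}: Self-intersections on groups.

\section{Introduction.}
Let $\Gamma$ be a countable group with identity $o$, and let $\{S_n,n\in\N\}$ be a random walk on $\Gamma$, so that the increments $S_{n-1}^{-1}S_n$ are i.i.d. We write $P_y$ and $E_y$ when $S_0=y$, and omit the subscript when $y=o$. The walk is {\it symmetric} if an increment has the same law as its inverse. We always assume that a return to $o$ has positive probability, since otherwise the path never meets itself.

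Fix a real $q>1$, and let $q'=q/(q-1)$. For an interval of times $I$, set
\[
l_I(z)=\sum_{t\in I}\ind\{S_t=z\},\qquad Z_I=\|l_I\|_q^q,\qquad \bar Z_I=Z_I-E[Z_I].
\]
When $I=[0,n[$, we write $l_n$, $Z_n$ and $\bar Z_n$. Our problem is to estimate $P(\bar Z_n\ge x_n)$.

The model case is the {\it lazy walk} on $\Z^d$, which moves uniformly to one of the $2d+1$ sites at distance at most one. For $d\ge5$ and $q=2$, Asselah and Castell \cite{AC} found that an excess of order $n$ has a cost of order $\sqrt n$. Asselah \cite{A09} then proved that, for $\xi>0$,
\begin{equation}\label{asselah}
\lim_{n\to\infty}\frac1{\sqrt n}\log P(\bar Z_n\ge\xi n)=-\I(2)\sqrt\xi ,
\end{equation}
where $\I(2)$ is the constant found by Chen and M\"orters \cite{CM} for the mutual intersections of two walks. The proof performs surgery on a finite set of heavily visited sites, and uses Green's function asymptotics and Harnack's inequality. In dimensions $d\le3$ the speed is different; see \cite{Chen}.

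For other exponents, and for the simple walk in $d\ge3$, the cost of an excess of order $n$ is of order $n^{1/q}$ if $q>\frac d{d-2}$, and of order $n^{1-2/d}$ if $q<\frac d{d-2}$ \cite{A10}. The critical exponent is left open there. For deviations {\it much larger than the mean}, exact constants are known in continuous time: Castell \cite{Ca} treats the critical exponent, and Laurent \cite{La} treats symmetric stable-like walks in the critical and supercritical cases. Their method does not reach the scale of the mean. {\it Below the mean}, Fleischmann, M\"orters and Wachtel \cite{FMW} obtained concentration bounds with a logarithmic loss in the exponent. A survey of techniques is in \cite{Ko}.

We show here that \eqref{asselah} is one point of a formula which covers all scales, and which needs no lattice, no moments and no regularity of the transition kernel. Let $\Pi f(y)=E_y[f(S_1)]$ and $\E(f)=\bra{f,(1-\Pi)f}$. For $1<r\le2$, consider the Sobolev inequality
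\[
(\mathrm S_r)\qquad \|f\|_{2r}^2\le C\,\E(f)\quad\text{for all finitely supported }f .
\]
It gets weaker as $r$ increases, and it implies transience. A {\it potential} is a finitely supported function $h\ge0$ on $\Gamma$. For a transient walk with Green's function $G(y,z)=E_y[l_\infty(z)]$, define the finite matrix
\[
U_h(y,z)=\sqrt{1-e^{-h(y)}}\;G(y,z)\sqrt{1-e^{-h(z)}},
\]
and, with $\rho$ denoting the spectral radius,
\begin{equation}\label{defI}
\I(q)=\inf\{\|h\|_{q'}:\ h\text{ a potential},\ \rho(U_h)\ge1\}.
\end{equation}
For the lazy walk and $q=2$, this is the formula of \cite{CM} in another form. Indeed, $\|U_h\|\le1$ means that $\sqrt{e^h-1}\,(G-1)\sqrt{e^h-1}\le1$ as quadratic forms.

\begin{theorem}\label{main}
Let $q>1$, and assume $(\mathrm S_{\min(q,2)})$. Then $0<\I(q)<\infty$, and $\var(Z_n)/n$ converges to some $\sigma^2\in]0,\infty[$. If the walk is symmetric and $\sqrt n\ll x_n\ll n^q$, then
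\begin{equation}\label{formula}
-\log P(\bar Z_n\ge x_n)\ \sim\ \min_{0\le y\le x_n}\Big\{\frac{(x_n-y)^2}{2\sigma^2n}+\I(q)\,y^{1/q}\Big\}.
\end{equation}
Moreover, \eqref{formula} holds without symmetry in each of the following cases:
\begin{itemize}
\item[(a)] $(\mathrm S_r)$ holds for some $r<q$, which is automatic if $q>2$;
\item[(b)] $x_n/n^{q/(2q-1)}$ tends to $0$ or to $\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The right hand side of \eqref{formula} is equivalent to $x_n^2/(2\sigma^2n)$ below the scale $n^{q/(2q-1)}$, and to $\I(q)x_n^{1/q}$ above it. It has the form found by Nagaev \cite{Na} for i.i.d.\ sums with stretched exponential tails.

If finitely many possible increments generate a group whose balls have volume at least $cR^D$, with $D\ge4$, then $(\mathrm S_r)$ holds for $r\ge\frac D{D-2}$ \cite{Va,CS}. Thus, for $q=2$, the whole of \eqref{formula} holds for {\rm every} walk on $\Z^d$, $d\ge5$, whose increments span $\R^d$. Also, \eqref{asselah} holds for every walk whose increments generate a finitely generated group of at least quartic growth. The critical exponents $q=\frac d{d-2}$, $d\ge4$, are included.
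\end{remark}

For symmetric walks and $q\le2$, the hypothesis is optimal.

\begin{corollary}\label{cor}
Let $1<q\le2$ and $\xi>0$. For every transient symmetric walk on a countable group,
\[
\lim_{n\to\infty}n^{-1/q}\log P(\bar Z_n\ge\xi n)=-\I(q)\,\xi^{1/q}.
\]
Furthermore, $\I(q)>0$ if and only if $P(S_{2n}=o)=O(n^{-q'})$.
\end{corollary}

Our application concerns dimension four, where confinement in a ball has a cost of order $\sqrt n$ for a wide range of radii. It is asked in \cite{A09} which level set of the local times is then responsible for the excess. The answer is the level $\sqrt n$.

\begin{theorem}\label{four}
Consider the lazy walk on $\Z^4$, with $q=2$. For $\xi,\alpha>0$ there is $B$ such that the following holds with probability tending to one, conditionally on $\{\bar Z_n\ge\xi n\}$. There is a set $A$ of at most $B$ sites with
\[
\frac{\sqrt n}B\le l_n(z)\le B\sqrt n\quad\text{for all }z\in A,\qquad\text{and}\qquad\sum_{z\in A}l_n(z)^2\ge(1-\alpha)\xi n .
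\]
\end{theorem}

We now describe the method. A {\it strand} is the restriction of the walk to an interval of times. For a partition $\mathbf t=(0=t_0<\dots<t_K=n)$, the interaction between its strands is
\[
\Delta(\mathbf t)=Z_n-\sum_{i<K}Z_{[t_i,t_{i+1}[}\ \ge0 .
\]
The central estimate has the sharp constant, and an error which is polylogarithmic per strand.

\begin{proposition}\label{inter}
Let $1<q\le2$, assume $(\mathrm S_q)$, and fix $0<\J<\I(q)$. There is $C$ such that, for $n$ large and any partition $\mathbf t$ into $K$ intervals,
\[
E\big[\exp\big(\J\Delta(\mathbf t)^{1/q}\big)\big]\le\exp(K\log^Cn).
\]
\end{proposition}

Each strand feels the potential $l^{q-1}$, where $l$ is the local time of its past. The norm of this potential is useless, since $\|l\|_q^q$ is typically of order $n$, which may be far larger than $x_n$. We show instead that its effect is controlled by a small deterministic family of linear functionals of $l$. The family is built by Maurey's sampling method \cite{Pi}, in the spirit of the low complexity arguments of \cite{CD}. Cutting the path into strands is classical \cite{LG,A10}.

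Section~\ref{s-prel} collects rough estimates on one strand. Section~\ref{s-lin} builds the family of linear functionals. It also shows that their exponential moments survive the change of measure which produces the Gaussian term in \eqref{formula}. Proposition~\ref{inter} is proved in Section~\ref{s-mut}, Theorem~\ref{main} and Corollary~\ref{cor} in Section~\ref{s-proof}, and Theorem~\ref{four} in Section~\ref{s-four}. Two lemmas are deferred to the Appendix.

We leave two questions open.
\begin{itemize}
\item Does \eqref{formula} hold for a non-symmetric walk when both (a) and (b) fail? We prove only the lower bound on the probability in that case.
\item Does Theorem~\ref{four} hold for the non-lazy simple walk? Our proof uses a strict inequality between two constants (Lemma~\ref{strict}), which we have only for the lazy walk.
\end{itemize}

\section{Preliminaries on Strands.}\label{s-prel}
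Unless stated otherwise, we assume $(\mathrm S_{q_0})$ with $q_0=\min(q,2)$, and $n$ is large. Constants $c,C>0$ may change from line to line, and depend only on the walk and on fixed parameters. We set $\F_t=\sigma(S_0,\dots,S_t)$. Translations are always on the left. The variables $Z_I$ attached to disjoint intervals are independent. For integers $a,b\ge0$,
\begin{equation}\label{elem}
0\le(a+b)^q-a^q-b^q\le(a+b)^q\,\ind\{ab\ge1\}.
\end{equation}
In particular, $Z_I$ is superadditive in $I$.

\subsection{Green's Function.}
Set $\beta=1-1/n$, and
\[
G_n=(1-\beta\Pi)^{-1},\qquad A_n=1-\tfrac\beta2(\Pi+\Pi^*).
\]
We recall Nash's argument \cite{CKS}. If $\varphi(t)=\|e^{-t(1-\Pi)}\delta_o\|_2^2$, then $(\mathrm S_{q_0})$ and H\"older's inequality give $\varphi'\le-c\varphi^{1+1/q_0'}$. Hence $\varphi(t)\le C(1+t)^{-q_0'}$. The same holds for $\Pi^*$ and $(\Pi+\Pi^*)/2$, which have the same form $\E$. As $q_0'\ge2$, the walk is transient. Now $G_n=\int_0^\infty e^{-t/n}e^{-\beta t(1-\Pi)}dt$, and $A_n^{-q_0'}$ is a constant times $\int_0^\infty t^{q_0'-1}e^{-tA_n}dt$. Thus
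\begin{equation}\label{green}
\|G_n(o,\cdot)\|_2=\|G_n(\cdot,o)\|_2\le C\log n,\qquad A_n^{-q_0'}(o,o)\le C\log n .
\end{equation}
Each row and column of $G_n$ sums to $n$, and $E_y[l_n(z)]\le3G_n(y,z)$.

We also use Khasminskii's bound, which follows by ordering the times. If $f\ge0$ and $\sup_yE_y\bra{f,l_n}\le a$, then for $k\ge1$
\begin{equation}\label{khas}
E_y[\bra{f,l_n}^k]\le k!\,a^{k-1}E_y\bra{f,l_n}.
\end{equation}

We measure how folded a strand is by
\[
\kappa(l)=\sup_y\sum_z\big(G_n(y,z)+G_n(z,y)\big)l(z).
\]
This quantity is increasing in $l$, translation invariant, and at least $\|l\|_\infty$.

\begin{lemma}\label{kato}
For all $u>0$, $P(\kappa(l_n)>u)\le3n^2\exp(-cu/\log^2n)$.
\end{lemma}
\begin{proof}
Let $f_y=G_n(y,\cdot)+G_n(\cdot,y)$. By \eqref{green} and the Cauchy--Schwarz inequality, \eqref{khas} applies to $f_y$ with $a=C\log^2n\ge1$. Since $\sum_yE\bra{f_y,l_n}=2n^2$,
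\[
E[e^{\kappa(l_n)/2a}]-1\le\sum_yE[e^{\bra{f_y,l_n}/2a}-1]\le2n^2 .\qedhere
\]
\end{proof}

\subsection{Typical Fluctuations.}
The next lemma is proved in the Appendix.

\begin{lemma}\label{fluct}
\begin{itemize}
\item[(i)] For any transient walk, $\sup_tE[Z_{t+1}-Z_t]<\infty$.
\item[(ii)] For $s,t\ge1$, $\|Z_{s+t}-Z_s-Z_{[s,s+t[}\|_{L^2}\le C\log^C(s+t)$.
\item[(iii)] $\var(Z_n)/n$ converges to some $\sigma^2\in]0,\infty[$.
\item[(iv)] For $N\le n$ and $u,\theta>0$,
$P(|\bar Z_N|>u,\ \kappa(l_N)\le\theta)\le2\exp(-cu^2/(N\theta^{2q}))$.
\end{itemize}
\end{lemma}

\section{On Linear Functionals.}\label{s-lin}
\begin{definition}
Let $L\ge\log n$. A potential $h$ is $L$-tame if
\[
\sup_yE_y[e^{\bra{h,l_n}}]\le e^L\quad\text{and}\quad|\supp h|\le e^L .
\]
\end{definition}
This property is translation invariant, and implies $h\le L$.

\subsection{Potentials of Small Norm.}
Let $\tau\ge1$ be independent of the walk, with $P(\tau>t)=\beta^t$. For a potential $g$, set
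\[
w=1-e^{-g},\qquad T=\sqrt w\,G_n\sqrt w,\qquad u_g(y)=E_y[e^{\bra{g,l_\tau}}].
\]
Expanding each $e^{g(S_t)}$ as $\sum_jw(S_t)^j$, and using the Markov property, we get
\begin{equation}\label{expand}
u_g=\sum_{k\ge0}(G_nw)^k1=1+G_n\sqrt w\,\Big(\sum_{k\ge0}T^k\Big)\sqrt w,\qquad E_y[e^{\bra{g,l_n}}]\le3u_g(y).
\end{equation}
The operator $1-\beta\Pi$ is the sum of $A_n$ and an antisymmetric operator. Hence $A_n^{1/2}G_nA_n^{1/2}$ is a contraction. By H\"older's inequality for the Schatten norms $\sch\cdot_p$, $1\le p\le\infty$,
\begin{equation}\label{schatten}
\sch T_p\le\sch{\sqrt w\,A_n^{-1}\sqrt w}_p .
\end{equation}
For $p=\infty$, the right hand side is $\sup_f\bra{w,f^2}/\bra{f,A_nf}$. Letting $n\to\infty$, we find for any transient walk
\begin{equation}\label{form}
\|U_g\|\le\sup_f\frac{\bra{1-e^{-g},f^2}}{\E(f)},\quad\text{with equality if the walk is symmetric.}
\end{equation}
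Under $(\mathrm S_{q_0})$ this is at most $C\|g\|_{q_0'}\le C\|g\|_{q'}$, so that $\I(q)>0$. A multiple of $\delta_o$ shows that $\I(q)<\infty$, since $G(o,o)>1$.

\begin{lemma}\label{ball}
Fix $0<\J<\I(q)$ and an integer $s$. There are $\varrho<1$ and $C$ such that, if $g\ge0$ and $\|g\|_{q'}\le\J$, then:
\begin{itemize}
\item[(i)] $\rho(U_g)\le\varrho$, if $g$ is a potential;
\item[(ii)] $\sup_yE_y[e^{\bra{g,l_n}}]\le\exp(\log^Cn)$;
\item[(iii)] $u_g\le1+C\sum_{z\in\supp g}G_n(\cdot,z)$, if $|\supp g|\le s$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Choose $a>1$ with $a\J<\I(q)$, so that $\rho(U_{ag})<1$. As $g\le\J$, there is $\varrho<1$ with $1-e^{-g}\le\varrho(1-e^{-ag})$. The spectral radius of a nonnegative matrix is increasing in its entries, so $\rho(T)\le\rho(U_g)\le\varrho$.

(ii) Discarding the values of $g$ below $1/n$ changes $\bra{g,l_n}$ by at most 1. Thus we may assume $|\supp g|\le(\J n)^{q'}$. By \eqref{expand}, it suffices to bound $\|(1-T)^{-1}\|$ by $\exp(\log^Cn)$.

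The Lieb--Thirring inequality \cite{Ar} states that $\mathrm{Tr}(BAB)^p\le\mathrm{Tr}(B^pA^pB^p)$ for positive operators and $p\ge1$. With $p=q_0'$, \eqref{schatten} and \eqref{green}, it gives
\[
\sch T_p^p\le\|w\|_p^p\,A_n^{-p}(o,o)\le C\log n .
\]
So $M=T^{\lceil p\rceil}$ satisfies $\sch M_1\le\log^Cn$ and $\rho(M)\le\varrho$. We now use Carleman's argument. The product $\|(1-M)^{-1}\|\,|\det(1-M)|$ is the product of all singular values of $1-M$ but the smallest, and is at most $\exp\sch M_1$. The eigenvalues of $M$ satisfy Weyl's inequality $\sum|\lambda_i|\le\sch M_1$, whence
\[
|\det(1-M)|\ge\prod_i(1-|\lambda_i|)\ge\exp\big(-\sch M_1/(1-\varrho)\big).
\]
We conclude with $(1-T)^{-1}=(1+T+\dots+T^{\lceil p\rceil-1})(1-M)^{-1}$.

(iii) Here $T$ has size at most $s$, its entries are bounded by $G(o,o)$, and $|\det(1-T)|\ge(1-\varrho)^s$. Use Cramer's rule in \eqref{expand}.
\end{proof}

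\subsection{A Small Family of Test Functions.}
For a finite family $\HH$ of potentials, and $l\ge0$ finitely supported, set
\[
R_\HH(l)=1+\max\{\bra{g,l}:\ g\text{ a translate of an element of }\HH\}.
\]

\begin{lemma}\label{net}
Let $q\le2$, and fix $0<\J<\I(q)$ and $0<\e<1$. There are $L=\log^Cn$ and a family $\HH$ of at most $e^L$ potentials, all $L$-tame and with $\|g\|_{q'}\le\J$, with the following property. For any nonnegative integer-valued $l$ with $\|l\|_1\le n$,
\[
(1-\e)\,\J^q\big(l/R_\HH(l)\big)^{q-1}\quad\text{is $L$-tame.}
\]
\end{lemma}
\begin{proof}
\underline{Construction.} Let $e^{L_0}$, with $L_0=\log^Cn$, be the bound in Lemma~\ref{ball}(ii). Let $Q$ be a law with bounded density and relative entropy $\Ent(Q)$ with respect to $P$. The inequality $E_Q\bra{g,l_n}\le\Ent(Q)+\log E[e^{\bra{g,l_n}}]$ and duality yield
\begin{equation}\label{entropy}
\J\,\|E_Q[l_n]\|_q\le\Ent(Q)+L_0 .
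\end{equation}
Let $k=\lceil L_0\log n\rceil$. For $\mathbf z\in\Gamma^k$, put $l_n(\mathbf z)=\prod_jl_n(z_j)$ and $\Phi(\mathbf z)=E[l_n(\mathbf z)]$. Call $\mathbf z$ {\it good} if $\Phi(\mathbf z)\ge n^{-3k}$. As $\sum\Phi(\mathbf z)=n^k$, at most $n^{4k}$ tuples are good. Define a function on $\Gamma$ by
\[
\mu_{\mathbf z}=E[l_n(\mathbf z)\,l_n]/\Phi(\mathbf z)\ \text{ if $\mathbf z$ is good},\qquad\mu_{\mathbf z}=0\ \text{ otherwise.}
\]
For good $\mathbf z$, the density $l_n(\mathbf z)/\Phi(\mathbf z)$ is at most $n^{4k}$. So \eqref{entropy} gives $\J\|\mu_{\mathbf z}\|_q\le5k\log n$ for all $\mathbf z$.

Let $N=\lceil(20k\log n)^{q'}\rceil$, and let $\mathcal M$ be the set of averages of $N$ functions $\mu_{\mathbf z}$, repetitions being allowed. For $\mu\in\mathcal M\setminus\{0\}$, put $g_\mu=\J(\mu/\|\mu\|_q)^{q-1}$. The family $\HH$ consists of $\J\delta_o$ and the functions $g_\mu\ind\{g_\mu\ge1/n\}$. It has at most $1+(n^{4k}+1)^N$ elements, and they are $\log^Cn$-tame by Lemma~\ref{ball}.

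\underline{A tail estimate.} Let $V$ be a potential with $V\le\J$, $\|V\|_1\le n^2$, and
\begin{equation}\label{test}
\bra{V,\mu}\le\J\|\mu\|_q\qquad\text{for all }\mu\in\mathcal M .
\end{equation}
We claim that $W=\bra{V,l_n}$ satisfies
\begin{equation}\label{tail}
P(W\ge k)\le e^{L_0+2-k}.
\end{equation}
Let $D=E[W^k]$. We may assume $D\ge1$, since $P(W\ge k)\le Dk^{-k}$. The law $Q=W^kP/D$ is a mixture of the laws $l_n(\mathbf z)P/\Phi(\mathbf z)$, with weights
\[
\pi(\mathbf z)=\Phi(\mathbf z)\prod_jV(z_j)/D .
\]
The tuples which are not good have total weight at most $\|V\|_1^kn^{-3k}\le n^{-k}$. Since $W\le\J n$, the function $\nu=\sum\pi(\mathbf z)\mu_{\mathbf z}$ satisfies
\[
0\le\nu\le E_Q[l_n],\qquad\bra{V,\nu}\ge E_Q[W]-1 .
\]
Draw $N$ independent tuples with law $\pi$, and let $\hat\mu\in\mathcal M$ be the average of their $\mu_{\mathbf z}$. We write $\hat E$ for the expectation over this draw, so that $\hat E\hat\mu=\nu$. For independent centered variables and $q\le2$, one has $E|\sum\xi_i|^q\le2\sum E|\xi_i|^q$ \cite{BE}. Applying this at each site gives
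\[
\J\,\hat E\|\hat\mu-\nu\|_q\le2N^{-1/q'}\cdot10k\log n\le1 .
\]
Average \eqref{test} over $\hat\mu$, and use \eqref{entropy}:
\[
E_Q[W]-1\le\J\|E_Q[l_n]\|_q+1\le kE_Q[\log W]-\log D+L_0+1 .
\]
As $k\log W-W\le k\log k-k$, we get $D\le k^ke^{L_0+2-k}$, and \eqref{tail} follows.

\underline{Conclusion.} Let $R=R_\HH(l)$ and $V=\J^q(l/R)^{q-1}$. Since $\J\delta_o\in\HH$, we have $V\le\J$, and $\|V\|_1\le\J n\le n^2$. Since $\|l\|_1\le n$, we have $\bra{g_\mu,l}\le R$. If $\|\mu\|_q=1$, H\"older's inequality gives
\[
\bra{l^{q-1},\mu}=\sum_z\big(l\mu^{q-1}\big)^{q-1}(z)\,\big(\mu^q\big)^{2-q}(z)\le\bra{l,\mu^{q-1}}^{q-1}.
\]
By homogeneity $V$ satisfies \eqref{test}, and so do its translates. Thus \eqref{tail} holds from every starting point. By the strong Markov property, for $j\in\N$,
\[
P_y\big(\bra{V,l_n}\ge j(k+\J)\big)\le e^{-j(k-L_0-2)}.
\]
As $L_0=o(k)$, summing over $j$ gives $E_y[e^{(1-\e)\bra{V,l_n}}]\le e^{2k}$.
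\end{proof}

\subsection{Tilting the Increments.}
Let $m\ge1$ and $0\le\delta\le1/3$. Let $\omega$ be a function of $m$ increments with $E[\omega]=1$ and $|\omega-1|\le\delta$. Denote by $\omega_j$ its value on the increments numbered $(j-1)m+1,\dots,jm$. We call
\[
\tilde P=\Big(\prod_{j\le n/m}\omega_j\Big)P
\]
a {\it $\delta$-tilt}. The tilt is {\it admissible} if $\delta=0$, or if the walk is symmetric. No symmetry is asked of $\omega$. Note that, given $\F_s$, the rest of the current group of $m$ increments has density at most 2 with respect to $P$. The constants below do not depend on $m$ or $\omega$.

\begin{lemma}\label{tilt}
Let $\tilde P$ be an admissible $\delta$-tilt, $\gamma=\frac{1-\delta}{1+\delta}$, and $s\le t\le n$.
\begin{itemize}
\item[(i)] If $h$ is $\F_s$-measurable and $L$-tame, then $\tilde E[e^{\gamma\bra{h,l_{[s,t[}}}\,|\,\F_s]\le e^{CL}$.
\item[(ii)] If $\HH$ consists of at most $e^L$ potentials, all $L$-tame, then $\tilde E[e^{\gamma R_\HH(l_t)}]\le e^{CL}$.
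\end{itemize}
\end{lemma}
\begin{proof}
(i) For $\delta=0$ this is the Markov property, so assume symmetry. Cut $[s,t[$ at the multiples of $m$. Each of the incomplete end pieces costs a factor at most $2e^L$. It remains to treat $j\le n/m$ complete pieces.

The operator $\Pi_h=e^{h/2}\Pi e^{h/2}$ is self-adjoint. Since $(e^h\Pi)^n1\le e^L$ and $h\le L$, Schur's test gives $\|\Pi_h^{in}\|\le e^{(i+1)L}$ for all $i$. Hence $\|\Pi_h\|\le e^{L/n}$. Set
\[
a=\tfrac12\sum_{i<m}\big(h(S_i)+h(S_{i+1})\big),\qquad\tilde\Pi f(y)=E_y[\omega\,e^{\gamma a}f(S_m)].
\]
Let $f\ge0$, and write $f_i=f(S_i)$. By invariance of the counting measure,
$\sum_yE_y[\omega f_0^2]=\sum_yE_y[\omega f_m^2]=\|f\|_2^2$. Using $e^{\gamma a}-1\le\gamma(e^a-1)$, we get
\begin{align*}
\bra{f,\tilde\Pi f}&=\|f\|_2^2+\sum_yE_y\Big[\omega\Big(f_0f_m(e^{\gamma a}-1)-\tfrac12(f_0-f_m)^2\Big)\Big]\\
&\le\|f\|_2^2+(1-\delta)\sum_yE_y\Big[f_0f_m(e^a-1)-\tfrac12(f_0-f_m)^2\Big]\\
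&=\delta\|f\|_2^2+(1-\delta)\bra{f,\Pi_h^mf}\le e^{Lm/n}\|f\|_2^2 .
\end{align*}
The kernel of $\tilde\Pi$ is nonnegative, so its numerical radius is at most $e^{Lm/n}$. Berger's inequality \cite{Pe} states that an operator of numerical radius $v$ has $i$-th power of norm at most $2v^i$. Thus $\|\tilde\Pi^i\|\le2e^L$ for $i\le j$.

Now $\phi=\tilde\Pi1-1$ is nonnegative, and $\phi(y)$ is at most $2e^{2L}$ times the $P_y$-probability of meeting $\supp h$ by time $m$. Hence $\|\phi\|_2\le\|\phi\|_1\le2(n+1)e^{3L}$, and
\[
\tilde\Pi^j1=1+\sum_{i<j}\tilde\Pi^i\phi\le e^{CL}.
\]
The complete pieces cost at most $e^{L/2}\sup\tilde\Pi^j1$, which proves (i).

(ii) Decompose according to the first visit to the support of the maximizing translate:
\[
e^{\gamma(R_\HH(l_t)-1)}\le1+\sum_{g\in\HH}\ \sum_{s<t}\ \sum_{z\in\supp g}\exp\big(\gamma\bra{g(zS_s^{-1}\,\cdot\,),l_{[s,t[}}\big).
\]
Apply (i) to each term.
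\end{proof}

Without symmetry, we can still handle a bounded number of sites. Let
\[
M_s=\max_{|A|\le s}\|\ind_Al_n\|_q .
\]

\begin{lemma}\label{finite}
Fix $0<\J<\I(q)$ and $s\ge1$. For any $\delta$-tilt and any $\Theta>0$,
\[
\tilde E\big[e^{\J M_s}\,\ind\{\kappa(l_n)\le\Theta\}\big]\le n^Ce^{C\delta\Theta}.
\]
\end{lemma}
\begin{proof}
Let $\|g\|_{q'}\le\J$ and $|\supp g|\le s$. Put $u=u_g$ and $\psi_g=\sum_{z\in\supp g}G_n(\cdot,z)$. By Lemma~\ref{ball}(iii), $1\le u\le1+C\psi_g\le C$. Also $e^g\Pi u\le u/\beta$. So the variable $F=e^{\bra{g,l_m}}u(S_m)\ge1$ has $E_y[F]\le v:=\beta^{-m}u(y)$, and
\[
E_y[\omega F]=1+E_y[\omega(F-1)]\le1+(1+\delta)(v-1)\le v^{1+\delta}\le\beta^{-2m}u(y)\,e^{C\delta\psi_g(y)}.
\]
We iterate this over complete pieces, and bound each end piece by a constant using \eqref{expand}. As $\beta^{-2n}$ is bounded, for $a\le b\le n$
\begin{equation}\label{super}
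\tilde E\big[\exp\bra{g-C\delta\psi_g,\,l_{[a,b[}}\ \big|\ \F_a\big]\le C .
\end{equation}

Let $z_1,\dots,z_j$, with $j\le s$, be visited sites realizing $M_s$. Let $a_1<\dots<a_j$ be their first visit times, and $a_{j+1}=n$. Set $c_i=\J(l_n(z_i)/M_s)^{q-1}$ and $g_i=\sum_{i'\le i}c_{i'}\delta_{S_{a_{i'}}}$. Then $\|g_i\|_{q'}\le\J$,
\[
\J M_s=\sum_i\bra{g_i,l_{[a_i,a_{i+1}[}},\qquad\sum_i\bra{\psi_{g_i},l_{[a_i,a_{i+1}[}}\le s\,\kappa(l_n).
\]
There are at most $sn^{2s}$ possible values for $j$, the $a_i$ and the $c_i$. Fix one of them, and replace $g_i$ by 0 when its sites are not distinct. Then $g_i$ is $\F_{a_i}$-measurable, and we apply \eqref{super} $j$ times.
\end{proof}

\section{On Mutual Intersections of Strands.}\label{s-mut}
Fix a partition $\mathbf t$ into $K$ intervals. For $1<r\le2$, set
\[
Y_r=r\sum_{i=1}^{K-1}\bra{l_{t_i}^{r-1},\,l_{[t_i,t_{i+1}[}}.
\]
If $q\le2$, then $(a+b)^q\le a^q+b^q+qa^{q-1}b$, so that $\Delta(\mathbf t)\le Y_q$. Hence Proposition~\ref{inter} is contained in the next statement.

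\begin{proposition}\label{Y}
Let $q\le2$ and $0<\J_0<\I(q)$. There are $C,\delta>0$ such that, for any admissible $\delta$-tilt and any partition,
$\tilde E[\exp(\J_0Y_q^{1/q})]\le\exp(K\log^Cn)$.
\end{proposition}
\begin{proof}
Assume $K\ge2$. Choose $\J<\I(q)$, $\e$ and $\delta$ so that $\gamma(1-\e)\J\ge\J_0$, and let $\HH$ be given by Lemma~\ref{net}. For $1\le i<K$, put
\[
R_i=R_\HH(l_{t_i}),\qquad a_i=\bra{\J^q(l_{t_i}/R_i)^{q-1},\,l_{[t_i,t_{i+1}[}},\qquad\Xi=\max_i\Big(R_i+\sum_{j\ge i}a_j\Big).
\]
Fix $i$. We integrate $a_{K-1},\dots,a_i$ in turn, using Lemmas~\ref{net} and~\ref{tilt}(i), and then $R_i$, using Lemma~\ref{tilt}(ii). Summing over $i$ gives
\begin{equation}\label{Xi}
\tilde E[e^{\gamma(1-\e)\Xi}]\le\exp(K\log^Cn).
\end{equation}
The numbers $b_i=\Xi-\sum_{j\ge i}a_j$ increase to $b_K=\Xi$, and $0\le R_i\le\min(b_i,R_\HH(l_n))$. Therefore
\begin{equation}\label{integral}
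\J^qY_q=\sum_iqR_i^{q-1}(b_{i+1}-b_i)\le\int_0^\Xi q\min\big(b,R_\HH(l_n)\big)^{q-1}db\le\Xi^q .
\end{equation}
Combine \eqref{Xi} and \eqref{integral}.
\end{proof}

We now give the form needed later, for all $q>1$.

\begin{proposition}\label{joint}
Fix $c,\e,B>0$ and $0<\J<\I(q)$. Let $x\ge\sqrt n$, $K\le x^{1/q}n^{-c}$ and $\delta\le n^{-c}$. There is an event $\Omega$ with $P(\Omega^c)\le e^{-Bx^{1/q}}$ such that, for $a\in[0,1]$,
\[
\tilde P\big(\Omega,\ \Delta(\mathbf t)\ge(a+\e)x\big)\le\exp\big(-\J(ax)^{1/q}+o(x^{1/q})\big).
\]
This holds for every admissible $\delta$-tilt, and in case (a) of Theorem~\ref{main} for every $\delta$-tilt. The error is uniform over partitions and tilts.
\end{proposition}
\begin{proof}
If $q\le2$ and the tilt is admissible, use Proposition~\ref{Y}, with $\Omega$ the whole space. Otherwise $(\mathrm S_r)$ holds for some $r<q$, $r\le2$. For $u,v\ge0$,
\[
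(u+v)^q-u^q-v^q\le q\min(u,v)(u+v)^{q-1}\le2q(u+v)^{q-r}u^{r-1}v .
\]
So the sites with $l_n(z)\le\eta x^{1/q}$ contribute at most $2q\eta^{q-r}x^{1-r/q}Y_r$ to $\Delta(\mathbf t)$. Let $\Omega$ be the event that this quantity is at most $\e x$ and that $\kappa(l_n)\le\Theta:=x^{1/q}\log^3n$. We apply Proposition~\ref{Y} under $P$ with exponent $r$, and Lemma~\ref{kato}. They give $P(\Omega^c)\le e^{-Bx^{1/q}}$ if $\eta$ is a small enough constant.

On $\Omega\cap\{\Delta(\mathbf t)\ge(a+\e)x\}$, the sum of $l_n(z)^q$ over the remaining sites is at least $ax$. Let $s=\lceil\eta^{-q}\rceil$. Any $s$ of these sites already contribute $x$, so $M_s^q\ge ax$ whatever their number. We conclude by Lemma~\ref{finite}, since $\delta\Theta=o(x^{1/q})$.
\end{proof}

\section{Proof of Theorem~\ref{main}.}\label{s-proof}
We have seen that $\I(q)$ and $\sigma^2$ are positive and finite. Write $x=x_n$, and set
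\[
x^*=n^{q/(2q-1)},\qquad H=\min(x^2/n,\ x^{1/q}),\qquad\lambda_0=H/x .
\]
The right hand side of \eqref{formula} is of order $H\to\infty$. We call an event {\it negligible} if its probability is $O(e^{-BH})$ for every $B$. By passing to subsequences, we may assume that $x/x^*$ converges in $[0,\infty]$.

\subsection{Strands' Decomposition.}
We have $\lambda_0\le n^{-c_0}$, with $c_0=\frac{q-1}{2q-1}$. Define
\[
\theta=n^{c_0/(8q+8)},\qquad m=\lceil\lambda_0^{-3/2}\rceil,\qquad b=\sqrt m\,\theta^{q+1},\qquad K=\lceil H\theta^{-1/3}\rceil .
\]
Since $n\lambda_0\le x$,
\begin{equation}\label{param}
\theta^{q+1}\le\lambda_0^{-1/8},\qquad\lambda_0b\le2\lambda_0^{1/8},\qquad n/m+K\le3x\lambda_0^{1/2}.
\end{equation}
The {\it blocks} are the intervals $[(j-1)m,jm[$ with $1\le j\le n/m$. Let $X_j$ be the variable $\bar Z$ of the $j$-th block, truncated to $[-b,b]$. Let $X=\sum_jX_j$, which is 0 if there is no block.

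By Lemmas~\ref{kato} and~\ref{fluct}(iv), a given block is affected by the truncation with probability at most $e^{-\sqrt\theta}$. Since $Z_n\le n^q$, it follows that
\[
|E[X_j]|\le n^qe^{-\sqrt\theta},\qquad\var(X_j)\sim\sigma^2m .
\]
If $0\le\lambda=O(\lambda_0)$, then $|\lambda X_j|=O(\lambda_0^{1/8})$ by \eqref{param}. Thus
\begin{equation}\label{cumul}
\log E[e^{\lambda X}]=\big(\tfrac12+o(1)\big)\lambda^2\sigma^2m\lfloor n/m\rfloor+o(1),
\end{equation}
and $P^\lambda=e^{\lambda X}P/E[e^{\lambda X}]$ is a $\delta$-tilt with $\delta=O(n^{-c_0/8})$.

Let $\mathcal T$ be the set of partitions of $[0,n[$ into at most $K$ intervals. Note that $|\mathcal T|\le n^{K-1}=e^{o(H)}$, and that $K\le x^{1/q}n^{-c}$ for some $c>0$.

\begin{lemma}\label{decomp}
For each $\e>0$, outside a negligible event,
\[
\bar Z_n\le X+\max_{\mathbf t\in\mathcal T}\Delta(\mathbf t)+\e x .
\]
\end{lemma}
\begin{proof}
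Let $T_0=0$, and let $T_{i+1}$ be the largest $t\le n$ with $\kappa(l_{[T_i,t[})\le\theta$. If $T_K<n$, then $\kappa(l_{[T_i,T_{i+1}]})>\theta$ for all $i<K$. For prescribed values of the $T_i$, these $K$ conditions involve disjoint sets of increments. By Lemma~\ref{kato},
\[
P(T_K<n)\le\big(3n^3e^{-c\theta/\log^2n}\big)^K\le e^{-K\sqrt\theta},
\]
which is negligible. As $|\mathcal T|=e^{o(H)}$, we may fix $\mathbf t\in\mathcal T$ and work on the event $\mathcal G$ that all its strands satisfy $\kappa\le\theta$.

Cut the intervals of $\mathbf t$ at the multiples of $m$. This produces at most $n/m+K$ {\it pieces} $\pi$. Let $\pi^-$ be the part preceding $\pi$ in its interval of $\mathbf t$, and set
\[
W_\pi=\bra{l_{\pi^-},l_\pi}\ind\{\kappa(l_{\pi^-})\le\theta\},\qquad O_\pi=(\bar Z_\pi-b)_+\ind\{\kappa(l_\pi)\le\theta\}.
\]
At most $2K$ pieces are not blocks, and at most $K$ blocks are not pieces. We use \eqref{elem} and $E[Z_n]\ge\sum E[Z_\pi]$ to get, on $\mathcal G$,
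\[
\bar Z_n\le\Delta(\mathbf t)+\theta^q\sum_\pi W_\pi+\sum_\pi\bar Z_\pi\le\Delta(\mathbf t)+X+\theta^q\sum_\pi W_\pi+\sum_\pi O_\pi+3Kb .
\]
We bound the last three terms.

First, $Kb\le2Hb=o(x)$ by \eqref{param}.

Next, \eqref{khas} gives $E[e^{W_\pi/6\theta}\,|\,\F_{\min\pi}]\le2$. Hence
\[
P\Big(\theta^q\sum_\pi W_\pi\ge\e x/3\Big)\le2^{n/m+K}\exp\big(-\e x/(18\theta^{q+1})\big),
\]
which is negligible by \eqref{param}, since $H=\lambda_0x$.

Finally, Lemma~\ref{fluct}(iv) gives $P(O_\pi>bv)\le2\exp(-c\theta^2(1+v)^2)$ for $v\ge0$. Thus $E[e^{O_\pi/b}]\le1+e^{-\theta}$. The $O_\pi$ are independent, so $P(\sum O_\pi\ge\e x/3)\le2e^{-\e x/3b}$. This is negligible, because $x/b=H/(\lambda_0b)$.
\end{proof}

\subsection{Upper Bound.}\label{s-upper}
By Lemma~\ref{decomp}, it suffices to bound $P(X+\Delta\ge(1-\e)x)$, where $\Delta=\Delta(\mathbf t)$, uniformly in $\mathbf t\in\mathcal T$. Fix $\J<\I(q)$. In each case below we eventually let $\e\to0$ and $\J\to\I(q)$.

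\underline{Case $x\ll x^*$.} Here $H=x^2/n=o(x^{1/q})$. By Proposition~\ref{joint} under $P$, the event $\{\Delta\ge2\e x\}$ is negligible. Chebyshev's inequality and \eqref{cumul}, with $\lambda=(1-3\e)x/(\sigma^2n)$, give
\[
P(X\ge(1-3\e)x)\le\exp\Big(-(1-3\e)^2\frac{x^2}{2\sigma^2n}+o(H)\Big).
\]

\underline{Case $x\gg x^*$.} Here $H=x^{1/q}$ and $\lambda_0^2n=o(H)$. Taking $\lambda=B\lambda_0$ in \eqref{cumul}, with $B$ arbitrary, shows that $\{X\ge\e x\}$ is negligible. Proposition~\ref{joint} under $P$ gives
\[
P(\Delta\ge(1-2\e)x)\le\exp\big(-\J((1-3\e)x)^{1/q}+o(H)\big).
\]

\underline{Case $x\asymp x^*$.} This is the only place where we need symmetry or (a). Take $1/\e$ to be an integer. Split the event according to $j=\min(\lfloor\Delta/\e x\rfloor,1/\e)$, and put
\[
a=(j-1)_+\e,\qquad a'=(1-(j+2)\e)_+,\qquad\lambda=a'x/(\sigma^2n).
\]
Then $a+a'\ge1-3\e$. On the $j$-th event, $\lambda X\ge\lambda a'x$, and $\Delta\ge(a+\e)x$ if $j\ge1$. We change the measure to $P^\lambda$, and use \eqref{cumul} and Proposition~\ref{joint}. The $j$-th event then has probability at most
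\[
e^{-Bx^{1/q}}+\exp\Big(-\frac{(a'x)^2}{2\sigma^2n}-\J(ax)^{1/q}+o(H)\Big),
\]
with $B$ as large as we wish. The number of values of $j$ is bounded, and the upper bound in \eqref{formula} follows.

\subsection{Lower Bound.}
We treat the two strategies separately.

\begin{lemma}\label{clump}
For any transient walk and $\e>0$, there is $C$ such that, for $y$ large and $t=\lceil Cy^{1/q}\rceil$,
\[
P(Z_t\ge y)\ge\exp\big(-(\I(q)+\e)y^{1/q}\big).
\]
\end{lemma}
\begin{proof}
Choose a potential $h$ with $\|h\|_{q'}<\I(q)+\e$ and $\rho(U_h)>1$. The spectral radius stays above 1 if the walk is killed outside a large finite set $\Lambda$. By the expansion used in \eqref{expand}, the exponential of the sum of $h$ along the killed path has infinite mean from some starting point. Thus the restriction of $e^h\Pi$ to $\Lambda$ has spectral radius $\rho\ge1$.

Restrict to an irreducible class with Perron root $\rho$ and right eigenvector $u>0$. Let $\hat P$ be the law of the chain with kernel $e^{h(z)}\Pi(z,z')u(z')/(\rho u(z))$, and let $\mu$ be its invariant law. For a path of $t$ steps inside the class,
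\[
\frac{dP}{d\hat P}=\rho^te^{-\bra{h,l_t}}\frac{u(S_0)}{u(S_t)}\ge c\,e^{-\|h\|_{q'}\|l_t\|_q}.
\]
The starting point is irrelevant, by translation invariance. Under $\hat P$, we have $l_t/t\to\mu$. It suffices to take $C$ slightly larger than $1/\|\mu\|_q$.
\end{proof}

\begin{lemma}\label{gauss}
If $\sqrt n\ll x=O(x^*)$, then $\log P(\bar Z_n\ge x)\ge-(1+o(1))x^2/(2\sigma^2n)$.
\end{lemma}
\begin{proof}
Here $\lambda_0\asymp x/n$ and $m=O(n^{3/4})$. Take $\lambda=(1+2\e)x/(\sigma^2n)$. Under $P^\lambda$, the sum $X$ has mean $(1+2\e+o(1))x$ and variance $O(n)$. So, with $P^\lambda$-probability tending to one, three things happen: $(1+\e)x\le X\le(1+3\e)x$; no block is truncated; and the incomplete last interval has $\bar Z\ge-\e x/2$.

By Lemma~\ref{fluct}(ii) and \eqref{param}, $E[Z_n]$ exceeds the sum of the means over these intervals by at most $(n/m)\log^Cn=o(x)$. Superadditivity then gives $\bar Z_n\ge x$. Hence
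\[
P(\bar Z_n\ge x)\ge\tfrac12e^{-\lambda(1+3\e)x}E[e^{\lambda X}].
\]
Use \eqref{cumul}, and let $\e\to0$.
\end{proof}

Lemma~\ref{gauss} settles the case $x\ll x^*$. In the other cases, fix $a\in]0,1]$. Let $t$ be given by Lemma~\ref{clump} for $y=(a+\e)x$, so that $t=o(x)$ and $t=o(n)$. By Lemma~\ref{fluct}(i), $E[Z_n]\le E[Z_{n-t}]+Ct$. Superadditivity and independence give
\begin{equation}\label{lower}
P(\bar Z_n\ge x)\ge P\big(Z_t\ge(a+\e)x\big)\,P\big(\bar Z_{n-t}\ge(1-a)x-1\big).
\end{equation}
If $a=1$, the last factor is at least $n^{-q}$, because $0\le Z_{n-t}\le n^q$. This settles the case $x\gg x^*$. If $x\asymp x^*$, we use Lemma~\ref{gauss} for the last factor when $a<1$, and optimize over $a$. The proof of Theorem~\ref{main} is complete.\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{cor}.}
For a symmetric walk, $(\mathrm S_q)$ is equivalent to $P(S_{2n}=o)=O(n^{-q'})$ \cite{Va,CKS}. If it holds, we apply Theorem~\ref{main}, noting that $x^*\ll\xi n\ll n^q$.

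Conversely, assume $\I(q)>0$. By \eqref{form}, every potential with $\|h\|_{q'}=\I(q)/2$ satisfies
\[
c\bra{h,f^2}\le\bra{1-e^{-h},f^2}\le\E(f).
\]
By duality, this is $(\mathrm S_q)$. So if $(\mathrm S_q)$ fails, then $\I(q)=0$. In that case \eqref{lower} with $a=1$, which needs only transience, shows that the limit is 0.\qed

\section{Application to Level Sets in Dimension Four.}\label{s-four}
We consider the lazy walk on $\Z^4$, with $q=2$ and $\I=\I(2)$. Here $9\E(f)$ is the sum over edges of the squared differences of $f$. The sharp Sobolev inequality on $\R^4$ reads $\frac{8\pi}{\sqrt6}\|F\|_4^2\le\|\nabla F\|_2^2$ \cite{Ta}. Accordingly, set
\[
\I_*=\frac{8\pi}{9\sqrt6}=1.1400\dots
\]

\begin{lemma}\label{strict}
We have $\I<1.139<\I_*$.
\end{lemma}

The proof is in the Appendix. As in Lions' concentration-compactness method, a strict inequality of this kind rules out spreading. See \cite{HJ} for the critical Sobolev inequality on the lattice.

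\begin{lemma}\label{stab}
For $0<\alpha<\I$, there are $c_1,\eta>0$ and $\varrho<1$ with the following property. If $g$ is a potential with $\|g\|_2\le\I$ and $\|g\ind\{g\le\eta\}\|_2\ge\alpha$, then $\|U_{(1+c_1)g}\|\le\varrho$.
\end{lemma}
\begin{proof}
Choose $c_1$ so that $(1+c_1)\sqrt{\I^2-\alpha^2}<\I$ and $(1+c_1)^2\I<\I_*$.

Let $F$ be the multilinear interpolation of a finitely supported $f$. By Jensen's inequality, $\|\nabla F\|_2^2\le9\E(f)$. Also $\sum_z\int_{z+[0,1]^4}(F-f(z))^2\le C\E(f)$. Thus, for any potential $h$,
\begin{equation}\label{spread}
\begin{split}
\bra{h,f^2}&\le(1+c_1)\|h\|_2\|F\|_4^2+C\|h\|_\infty\E(f)\\
&\le\Big((1+c_1)\frac{\|h\|_2}{\I_*}+C\|h\|_\infty\Big)\E(f).
\end{split}
\end{equation}

Let $\eta_0$ be small, $\eta_{j+1}=\eta_j^9$, $N$ large, and $\eta=\eta_N$. For some $j<N$, the function $g_2=g\ind\{\eta_{j+1}<g\le\eta_j\}$ has $\|g_2\|_2\le\I/\sqrt N$. Put $g_1=g\ind\{g>\eta_j\}$ and $g_3=g\ind\{g\le\eta_{j+1}\}$, so that $\|g_1\|_2^2\le\I^2-\alpha^2$.

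The matrix $U_{(1+c_1)(g_1+g_3)}$ has two diagonal blocks. By Lemma~\ref{ball}(i) for $g_1$, and by \eqref{form} and \eqref{spread} for $g_3$, both have norm at most some $\varrho_0<1$. This $\varrho_0$ does not depend on $N$, nor on $\eta_0$ once $\eta_0$ is small. As $G(0,\cdot)\in\ell^3(\Z^4)$, the squared Hilbert--Schmidt norm of an off-diagonal block is at most
\[
C\,|\supp g_1|\,\|G(0,\cdot)\|_3^2\,\|g_3\|_3\le C\eta_j^{-2}\eta_{j+1}^{1/3}\le C\eta_0 .
\]
By \eqref{form}, $\|U_h\|$ is subadditive in $h$ and at most $C\|h\|_2$. So $\|U_{(1+c_1)g}\|\le\varrho_0+C\sqrt{\eta_0}+C/\sqrt N$, which is less than 1 for suitable $\eta_0$ and $N$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{four}.}
Let $x=\xi n$. By Theorem~\ref{main}, we may discard any event of probability at most $e^{-(\I+c)\sqrt x}$ with $c>0$. Fix $\alpha$ small, and let $c_1,\eta$ be given by Lemma~\ref{stab}. Fix a small $\e<\alpha$ with $(1+c_1)(1-\e)>1$. We use the proof of Proposition~\ref{Y} under $P$, with $\J=(1-\e^3)\I$ and with $\e^3$ in place of $\e$.

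Suppose $\bar Z_n\ge x$. By Lemma~\ref{decomp} and the case $x\gg x^*$ of Section~\ref{s-upper}, we may assume that $Y_2\ge(1-\e^3)x$ for some $\mathbf t\in\mathcal T$. By \eqref{Xi}, we may assume that $\Xi\le\Xi_0:=(1+2\e^3)\I\sqrt x$ for all $\mathbf t\in\mathcal T$. Then \eqref{integral} gives
\[
(1-\e^3)^3\I^2x\le\Xi_0^2-\big(\Xi_0-R_\HH(l_n)\big)_+^2 .
\]
Hence $R_\HH(l_n)\ge(1-O(\e^{3/2}))\I\sqrt x$, and some translate $g$ of an element of $\HH$ satisfies
\[
\bra{g,l_n}\ge(1-\e)\I\sqrt x .
\]

Write $g^-=g\ind\{g\le\eta\}$. If $\|g^-\|_2\ge\alpha$, then $(1+c_1)g$ is $\log^Cn$-tame, by Lemma~\ref{stab} and \eqref{expand}. We apply Lemma~\ref{tilt}(ii) to the family of these potentials. Since $(1+c_1)(1-\e)>1$, this case can be discarded.

If $\|g^-\|_2<\alpha$, then $\frac\I{2\alpha}g^-$ is $\log^Cn$-tame by Lemma~\ref{ball}. By Lemma~\ref{tilt}(ii) again, we may assume $\bra{g^-,l_n}\le4\alpha\sqrt x$. The set $A=\{g>\eta\}$ has at most $(\I/\eta)^2$ sites, and the Cauchy--Schwarz inequality gives
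\[
\|\ind_Al_n\|_2\ge(1-\alpha-4\alpha/\I)\sqrt x .
\]
The sites of $A$ with $l_n(z)<\sqrt n/B$ contribute at most $|A|n/B^2$ to the square of this norm, and we remove them. Finally, $P(\|l_n\|_\infty>B\sqrt n)\le Cne^{-cB\sqrt n}$ by transience, so this event can be discarded for $B$ large. As $\alpha$ is arbitrary, the proof is complete.\qed

\section{Appendix.}
\subsection{Proof of Lemma~\ref{fluct}.}
(i) We have $Z_{t+1}-Z_t\le q\,l_{t+1}(S_t)^{q-1}$. By time reversal, $l_{t+1}(S_t)$ is dominated by a geometric variable which does not depend on $t$.

(ii) Take $n=s+t$. By \eqref{elem}, the difference is at most $\kappa(l_n)^q\bra{l_s,l_{[s,n[}}$. By \eqref{khas}, $E[\bra{l_s,l_{[s,n[}}^4\,|\,\F_s]\le C\kappa(l_s)^4$. By Lemma~\ref{kato}, each moment of $\kappa(l_n)/\log^3n$ is bounded. Use the Cauchy--Schwarz inequality.

(iii) Let $v_n=\var(Z_n)^{1/2}$. By (ii),
\[
\Big|v_{s+t}-\sqrt{v_s^2+v_t^2}\Big|\le C\log^C(s+t).
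\]
Fix $m\ge2$, and let $e_j=\max_{k\le2^j}|v_{km}-\sqrt k\,v_m|$. Then $e_0=0$ and $e_j\le\sqrt2\,e_{j-1}+C\log^C(2^jm)$. So $e_j\le C2^{j/2}\log^Cm$, and
\[
\limsup_{n\to\infty}\Big|\frac{v_n}{\sqrt n}-\frac{v_m}{\sqrt m}\Big|\le\frac{C\log^Cm}{\sqrt m}.
\]
Thus $v_n^2/n$ has a finite limit.

To see that it is positive, fix a loop of length $a$ which has positive probability, and let $b=ka$. For $t\le n-b$, let $A_t$ be the event that the $b$ increments after time $t$ run $k$ times through this loop. On $A_t$, deleting these increments leaves an ordinary walk. By superadditivity, on $A_t$
\[
E[Z_n|\F_{t+b}]-E[Z_n|\F_t]\ge k^q-E[Z_n-Z_{n-b}|\F_t].
\]
The last conditional expectation is nonnegative and independent of $A_t$. By (i), it is at most $Cka$ with probability at least $1/2$. Fix $k$ with $k^q\ge Cka+1$. Summing the squared martingale increments over the multiples $t$ of $b$ gives $v_n^2\ge\lfloor n/b\rfloor P(A_0)/2$.

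(iv) For $1\le t<N$, let $D_t=Z_N-Z_t-Z_{[t,N[}\ge0$. The variable $Z_t$ is $\F_{t-1}$-measurable, and $Z_{[t,N[}$ is independent of $\F_t$. So
\[
E[Z_N|\F_t]-E[Z_N|\F_{t-1}]=E[D_t|\F_t]-E[D_t|\F_{t-1}].
\]
By transience, $E_y[l_n(z)^q]\le CG_n(y,z)$. The right hand side of \eqref{elem} is at most $2^qa^qb^q$, whence
\[
E[D_t|\F_t]\le C\sum_zl_t(z)^qG_n(S_t,z)\le C\kappa(l_t)^q .
\]
This bound is $\F_{t-1}$-measurable. Apply Azuma's inequality to the martingale increments multiplied by $\ind\{\kappa(l_t)\le\theta\}$.\qed

\subsection{Proof of Lemma~\ref{strict}.}
Let $f\ge0$ be finitely supported and nonzero. On its support, put $\mu=f\,\Pi f$ and $h=\log(f/\Pi f)$. We first show that
\begin{equation}\label{trial}
\I\,\|\mu\|_2\le\bra{h,\mu}.
\end{equation}
Let $h'=\J\mu/\|\mu\|_2$ with $\J<\I$. By \eqref{form}, $\bra{\phi,\Pi\phi}\le\bra{e^{-h'},\phi^2}$ for all finitely supported $\phi$. Take $\phi=fe^{(h'-h)/2}$. The right hand side equals $\|\mu\|_1$. By $e^u\ge1+u$ and symmetry, the left hand side is at least $\|\mu\|_1+\bra{h'-h,\mu}$. This gives \eqref{trial}.

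Let $g$ be the Green's function of the non-lazy simple walk on $\Z^4$. It is 8 times the function computed in \cite[(2.15)--(2.16)]{LW}, so that
\[
g(0)=1.239467\dots,\qquad g(1,1,0,0)=0.101717\dots
\]
Write $e=(1,0,0,0)$. The mean value property gives
\[
g(e)=g(0)-1,\qquad g(2e)=0.06596\dots,\qquad2g(2,1,0,0)+4g(1,1,1,0)=0.3348\dots
\]
By H\"older's inequality,
\[
48\,g(2,1,0,0)^4+32\,g(1,1,1,0)^4\ge0.3348^4\,(2+3^{-1/3})^{-3}>0.00064 .
\]
Take $f(0)=3/4$, and $f=g$ elsewhere. Then $\Pi f=f$ except at the origin and its eight neighbours, where
\[
\Pi f(0)=\tfrac19\big(\tfrac34+8g(e)\big),\qquad\Pi f(e)=g(e)-\tfrac19\big(g(0)-\tfrac34\big).
\]
This yields $\mu(0)=0.22214\dots$, $\mu(e)=0.04432\dots$, $h(0)=0.92906\dots$ and $h(e)=0.25761\dots$. Hence $\bra{h,\mu}<0.2978$, and
\[
\|\mu\|_2^2>0.2221^2+8\cdot0.04432^2+24\cdot0.1017^4+8\cdot0.0659^4+0.00064>0.0684 .
\]
These strict inequalities involve finitely many sites. They persist if $g$ is replaced by the Green's function killed outside a large box, and $f$ is then finitely supported. Now \eqref{trial} gives $\I\le0.2978/\sqrt{0.0684}<1.139$.\qed

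\begin{thebibliography}{99}
\bibitem{Ar} H. Araki, On an inequality of Lieb and Thirring. {\it Lett. Math. Phys.} 19 (1990).
\bibitem{A09} A. Asselah, Large deviation principle for self-intersection local times for random walk in $\Z^d$ with $d\ge5$. {\it ALEA} 6 (2009), 281--322; arXiv:0707.0813.
\bibitem{A10} A. Asselah, Shape transition under excess self-intersections for transient random walk. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010); arXiv:0804.2616.
\bibitem{AC} A. Asselah, F. Castell, Random walk in random scenery and self-intersection local times in dimensions $d\ge5$. {\it Probab. Theory Related Fields} 138 (2007).
\bibitem{BE} B. von Bahr, C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. {\it Ann. Math. Statist.} 36 (1965).
\bibitem{CKS} E. Carlen, S. Kusuoka, D. Stroock, Upper bounds for symmetric Markov transition functions. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987).
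\bibitem{Ca} F. Castell, Large deviations for intersection local times in critical dimension. {\it Ann. Probab.} 38 (2010); arXiv:0812.1639.
\bibitem{CD} S. Chatterjee, A. Dembo, Nonlinear large deviations. {\it Adv. Math.} 299 (2016).
\bibitem{Chen} X. Chen, {\it Random Walk Intersections: Large Deviations and Related Topics}. Amer. Math. Soc., 2010.
\bibitem{CM} X. Chen, P. M\"orters, Upper tails for intersection local times of random walks in supercritical dimensions. {\it J. London Math. Soc.} 79 (2009).
\bibitem{CS} T. Coulhon, L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es. {\it Rev. Mat. Iberoamericana} 9 (1993).
\bibitem{FMW} K. Fleischmann, P. M\"orters, V. Wachtel, Moderate deviations for a random walk in random scenery. {\it Stochastic Process. Appl.} 118 (2008).
\bibitem{HJ} Z. He, C. Ji, Singular limit of lattice graphs and its application to critical Lane--Emden equations on lattice graphs. arXiv:2606.03150.
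\bibitem{Ko} W. K\"onig, Upper tails of self-intersection local times of random walks: survey of proof techniques. arXiv:1011.3125.
\bibitem{La} C. Laurent, Large deviations for self-intersection local times of stable random walks. {\it Stochastic Process. Appl.} 120 (2010); arXiv:1003.6060.
\bibitem{LG} J.-F. Le Gall, Propri\'et\'es d'intersection des marches al\'eatoires I. {\it Comm. Math. Phys.} 104 (1986).
\bibitem{LW} M. L\"uscher, P. Weisz, Coordinate space methods for the evaluation of Feynman diagrams in lattice field theories. {\it Nucl. Phys. B} 445 (1995), 429--450; arXiv:hep-lat/9502017.
\bibitem{Na} A. V. Nagaev, Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold I, II. {\it Theory Probab. Appl.} 14 (1969).
\bibitem{Pe} C. Pearcy, An elementary proof of the power inequality for the numerical radius. {\it Michigan Math. J.} 13 (1966).
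\bibitem{Pi} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey. {\it S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--81.
\bibitem{Ta} G. Talenti, Best constant in Sobolev inequality. {\it Ann. Mat. Pura Appl.} 110 (1976).
\bibitem{Va} N. Th. Varopoulos, Isoperimetric inequalities and Markov chains. {\it J. Funct. Anal.} 63 (1985).
\end{thebibliography}
\end{document}
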